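\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\LL{{\mathcal L}}
\newcommand\MM{{\mathcal M}}
\newcommand\re{\mathop{\rm Re}\nolimits}
\newcommand\im{\mathop{\rm Im}\nolimits}
\newcommand\inside{\mathop{\rm int}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Lower estimates near the origin for functional calculus in several variables on operator semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove sharp lower estimates for $\|F(-\lambda_1A,\dots,-\lambda_kA)\|$ as $\lambda\to0$, where $A$ generates an operator semigroup and $F$ is the Laplace transform of a compactly supported real measure in $k$ variables. For these functions this solves a problem posed by Esterle. If the semigroup is quasinilpotent and $F(0)=0$, then for all small $\lambda$ the norm exceeds $\max_{x\ge0}|F(\lambda_1x,\dots,\lambda_kx)|$, unless both vanish. The same estimate holds simultaneously for all measures on the half-line with a bounded number of changes of sign. For an arbitrary semigroup, the opposite inequality along one sequence produces spectral projections with dense union of ranges. We also obtain the sharp estimate for $k$ different commuting semigroups.
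\end{abstract}

\section{Introduction}

The subject of this article is the norm of the operator
\begin{equation}\label{eq:def}
F(-\lambda A)=F(-\lambda_1A_1,\dots,-\lambda_kA_k)=\int T_1(\lambda_1t_1)\cdots T_k(\lambda_kt_k)\,d\mu(t)
\end{equation}
for small $\lambda_1,\dots,\lambda_k>0$. Here $T_1,\dots,T_k$ are commuting semigroups on a Banach space, strongly continuous on $(0,\infty)$, with generators $A_1,\dots,A_k$, and $F$ is the Laplace transform of the measure $\mu$. The semigroups may all be the same.

Estimates of this kind go back to Hille's $1/e$ law \cite{hille} and to the $1/4$ law for $\|T(t)-T(2t)\|$; see \cite{BCEP,EM,kalton,mok} and the survey \cite{survey}. For a nontrivial quasinilpotent semigroup there are two principal results. Esterle \cite{E05} found an $\eta>0$ such that
\begin{equation}\label{eq:E}
\|T(t)-T(s)\|>\max_{x\ge0}|e^{-tx}-e^{-sx}|\qquad(0<t<s\le\eta).
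\end{equation}
Chalendar, Esterle and Partington \cite[Thm.~2.5]{CEP} showed that, if $F$ is the Laplace transform of a nonzero real measure of total mass zero with compact support in $(0,\infty)$, then
\begin{equation}\label{eq:CEP}
\|F(-sA)\|>\max_{x\ge0}|F(x)|\qquad(0<s\le\eta).
\end{equation}
They treated analytic semigroups in \cite{CEP2}. Neither of these estimates contains the other: \eqref{eq:E} is uniform in the ratio $s/t$, whereas in \eqref{eq:CEP} the number $\eta$ depends on the measure. In \cite[\S1]{E19} Esterle observes that several variables are needed to extend \eqref{eq:E}, and asks for lower estimates for $F(-\lambda_1A,\dots,-\lambda_kA)$ as $\lambda\to0$. That paper prepares for this programme by constructing a functional calculus for commuting families.

We carry out the programme for Laplace transforms of compactly supported measures and positive parameters. The sectorial calculus of \cite{E19} is not considered.

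Section~\ref{sec:2} deals with one quasinilpotent semigroup. For real $\mu$ with $F(0)=0$, Theorem~\ref{thm:main} gives
\[
\|F(-\lambda_1A,\dots,-\lambda_kA)\|>\max_{x\ge0}|F(\lambda_1x,\dots,\lambda_kx)|
\]
for \emph{all} small $\lambda$ at which the right-hand side is nonzero. This contains both \eqref{eq:E} and \eqref{eq:CEP}. The theorem also gives a single $\eta$ for all measures with at most $n$ changes of sign. As in \cite{CEP}, we apply the maximum principle to the resolvent inside a suitable curve. The difficulty is that, as the direction of $\lambda$ varies, the maximum of $|F(\lambda x)|$ may degenerate and the function may collapse to zero. We overcome the first obstacle by using a curve on which the function is real, and the second by a division theorem.

Section~\ref{sec:3} gives the corresponding structure theorem for arbitrary strongly continuous semigroups, with no assumption of norm continuity. Section~\ref{sec:4} treats $k$ different commuting semigroups. There the sharp bound is the maximum of $|F|$ on $[0,\infty)^k$, and the proof combines Kiselman's minimum principle with an elimination of variables. Sharpness is discussed in Remarks~\ref{rem:sharp}, \ref{rem:sharp2} and~\ref{rem:sharp3}.

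\medskip
\noindent{\bf Notation:}

The open right half-plane is $\CC_+$, the open disc of centre $0$ and radius $r$ is $D(0,r)$, and $\inside\Gamma$ is the inside of a Jordan curve $\Gamma$.

The complex Borel measures with compact support in $S$ form the space $M_c(S)$, and $\LL\mu(z)=\int e^{-z\cdot t}\,d\mu(t)$. Vectors are multiplied coordinatewise, so $\lambda w=(\lambda_1w_1,\dots,\lambda_kw_k)$; for a scalar $z$, $\lambda z=(\lambda_1z,\dots,\lambda_kz)$.

Integrals of operators are taken in the strong operator topology. Formula \eqref{eq:def} is the definition of $F(-\lambda A)$, even for semigroups that are unbounded near $0$. A $C_0$-semigroup is one that also tends strongly to $I$ at $0$.

\section{Quasinilpotent semigroups}\label{sec:2}

We start with Feller's renorming \cite{feller}, which is used in the same way in \cite{CEP}. It is stated in the generality needed for the whole paper.

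\begin{lem}\label{lem:feller}
Let $T_1,\dots,T_k$ be commuting strongly continuous semigroups on a Banach space $X$, and suppose that $T(t):=T_1(t_1)\cdots T_k(t_k)$ is nonzero for some $t\in(0,\infty)^k$. Let $\omega\ge0$ be such that each $e^{-\omega u}\|T_j(u)\|$ is bounded for $u\ge1$. Then there is a nonzero Banach space $Y$, continuously embedded in $X$, with the following properties.

(i) The operators $T(t)$, $t\in(0,\infty)^k$, map $X$ boundedly into $Y$, and the union of their ranges is dense in $Y$.

(ii) Each $T_j$ restricts to a $C_0$-semigroup on $Y$, with $\|T_j(u)\|_Y\le e^{\omega u}$.

(iii) Every bounded operator $S$ commuting with the semigroups leaves $Y$ invariant, and $\|S\|_Y\le\|S\|$.
\end{lem}

\begin{proof}
With $T_j(0)=I$, set $\|x\|_1=\sup_{t\in[0,\infty)^k}e^{-\omega(t_1+\dots+t_k)}\|T(t)x\|$. The vectors with $\|x\|_1<\infty$ form a Banach space $X_1$, on which the norm estimates in (ii) and (iii) hold. For $t\in(0,\infty)^k$ the operator $T(t)$ maps $X$ boundedly into $X_1$. Let $Y$ be the closure in $X_1$ of the union of these ranges. Since
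\[
\|T_j(u)T(t)x-T(t)x\|_1\le\|T(t/2)\|_{X\to X_1}\,\|T_j(u)T(t/2)x-T(t/2)x\|\to0
\]
as $u\to0$, each $T_j$ is a $C_0$-semigroup on $Y$.
\end{proof}

Such an $\omega$ always exists, and for quasinilpotent semigroups we may take $\omega=0$. By (iii), passing to $Y$ preserves quasinilpotence and does not increase the norm of \eqref{eq:def}.

\subsection{Preliminaries from complex function theory}

The following lemma replaces \cite[Thm.~2.2]{CEP}. Its new feature is that the function is real on the curve.

\begin{lem}\label{lem:curve}
Let $G=\LL\nu$, where $\nu\in M_c(0,\infty)$ is real and $G(0)=0$. Suppose that $G(\alpha)=\max_{x\ge0}|G(x)|=1$, where $\alpha>0$. Then there is a piecewise smooth Jordan curve $\Gamma\subset\{\re z\ge-1/2\}$, with $0\in\inside\Gamma$, such that at each $z\in\Gamma\setminus\{\alpha\}$ either $\re z=-1/2$ or $G(z)\in(1,\infty)$.
\end{lem}

\begin{proof}
Let $\Omega=\{z:\re z>-1/2,\ \im z>0\}$. Near any point $z_0$, the function $G-G(z_0)$ is a power of a local coordinate. Hence there is an analytic arc issuing from $z_0$ along which $G-G(z_0)$ is real and strictly increasing. For $z_0=\alpha$ such an arc leaves the real axis, since $G\le1$ on $[0,\infty)$. Replacing it by its conjugate if necessary, we may suppose that it enters $\Omega$.

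Continue it to a maximal path $\gamma:[1,v^*)\to\CC$ such that $\gamma(1)=\alpha$, $G(\gamma(v))=v$, and $\gamma(v)\in\Omega$ for $v>1$. As $G$ is bounded on $\{\re z\ge-1/2\}$, we have $v^*<\infty$. The cluster set of $\gamma$ at $v^*$ is a connected subset of the countable set $G^{-1}(v^*)\cup\{\infty\}$, so it is a single point $\beta$.

If $\beta=\infty$, then Lindel\"of's theorem on asymptotic values of bounded holomorphic functions gives $G(x)\to v^*$ as $x\to+\infty$, whereas $G(x)\to0$. By maximality $\beta\notin\Omega$, and $\beta\notin[0,\infty)$ because $v^*>1$. So either $\re\beta=-1/2$ or $\beta\in(-1/2,0)$.

Let $\Gamma$ consist of $\gamma$, the possibly degenerate segment $[\beta,\overline\beta]$, and the reflection of $\gamma$ in the real axis. It is simple and piecewise smooth, and it meets the real axis only at $\alpha>0$ and $\re\beta<0$. Thus it winds once around $0$.
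\end{proof}

For an integer $N\ge0$ and $K\ge1$, let $\MM(N,K)$ be the set of nonzero real measures $\nu\in M_c((0,1])$ with $\int d\nu=0$ whose Laplace transform $G$ satisfies
\begin{equation}\label{eq:class}
|G(z)|\le K|z+2|^N\max_{x\ge0}|G(x)|\qquad(\re z\ge-1).
\end{equation}
There is no restriction on the total variation of $\nu$ in comparison with $\max_{x\ge0}|G(x)|$. We shall show that two natural families of measures lie in such a class. One of them requires the following known division theorem.

\begin{thm}[Cartan, H\"ormander]\label{thm:div}
Let $p_0,\dots,p_d$ be polynomials on $\CC^k$ and let $H:\CC^k\to\RR$ be convex and Lipschitz. Let $F$ be an entire function with $|F|\le Ce^H$ which is a locally uniform limit of elements of the ideal generated by the $p_i$. Then $F=\sum_ip_iF_i$, where the $F_i$ are entire and $|F_i(w)|\le C'(1+|w|)^me^{H(w)}$ for some $C'$ and $m$.
\end{thm}

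Indeed, finitely generated ideals of entire functions are closed, by Cartan's theorems \cite[Thms.~6.3.5 and 7.2.9]{hormander}, so $F=\sum p_iu_i$ with $u_i$ entire. If $\varphi$ is plurisubharmonic and Lipschitz and $\int|F|^2e^{-\varphi}<\infty$, then by \cite[Thm.~7.6.11]{hormander} the $u_i$ can be replaced by entire functions $F_i$ with $\int|F_i|^2e^{-\varphi}(1+|w|^2)^{-m'}<\infty$ for some $m'$. One takes $\varphi=2H+(k+1)\log(1+|w|^2)$ and applies the mean value inequality.

We say that a real measure $\nu$ has \emph{at most $n$ changes of sign} if $(t-\tau_1)\cdots(t-\tau_d)\,d\nu(t)$ is a measure of constant sign for some real $\tau_1,\dots,\tau_d$ with $d\le n$. For example, this holds for every real combination of $n+1$ point masses.

\begin{prop}\label{prop:class}
(i) Let $\mu\in M_c([0,\infty)^k)$ be real, with $\int d\mu=0$, and suppose that $0<t_1+\dots+t_k\le1$ on its support. For $\lambda\in(0,1]^k$, let $\mu_\lambda$ be the image of $\mu$ under $t\mapsto\lambda\cdot t$. Then there are $N,K$ such that every nonzero $\mu_\lambda$ lies in $\MM(N,K)$.

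(ii) For each $n$ there is a $K$ such that $\MM(n,K)$ contains every nonzero real $\nu\in M_c((0,1])$ with $\int d\nu=0$ and at most $n$ changes of sign.
\end{prop}

\begin{proof}
In each case we find $C$ and $N$ such that the Laplace transforms $G$ of the measures concerned satisfy
\begin{equation}\label{eq:jet}
|G(z)|\le C|z+2|^Nb(G)\quad(\re z\ge-1),\qquad\hbox{where }b(G)=\max_{0\le i\le N}|G^{(i)}(0)|.
\end{equation}
This suffices, because it implies that $b(G)\le C'\max_{[0,1]}|G|$ with $C'$ independent of $G$. Otherwise there would be a sequence of functions satisfying \eqref{eq:jet}, with $b=1$, tending to zero on $[0,1]$. By Montel's theorem it would tend to zero locally uniformly on $\{\re z>-1\}$, contradicting $b=1$. Note also that $\max(1,|z|)\le|z+2|$ for $\re z\ge-1$.

(i) Write $F=\LL\mu=\sum_{i\ge0}p_i$, where $p_i$ is a homogeneous polynomial of degree $i$. By Hilbert's basis theorem, the ideal generated by all the $p_i$ is generated by $p_0,\dots,p_d$ for some $d$. Apply Theorem~\ref{thm:div} with $H(w)=\max\{-t\cdot\re w:t\in\mathop{\rm supp}\mu\}$. For $G=\LL\mu_\lambda$ we obtain
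\[
G(z)=F(\lambda z)=\sum_{i=0}^dp_i(\lambda)z^iF_i(\lambda z).
\]
Since $p_i(\lambda)=G^{(i)}(0)/i!$, and $H(\lambda z)\le1$ for $\re z\ge-1$, this gives \eqref{eq:jet}.

(ii) We may suppose that all the $\tau_i$ lie in $[0,1]$, since the other factors have constant sign on $[0,1]$. Put $q_l(t)=\prod_{i\le l}(t-\tau_i)$. Newton's interpolation formula reads
\[
e^{-tz}=\sum_{l=0}^{d-1}E_l(z)q_l(t)+E_d(z,t)q_d(t).
\]
Here $E_l$ is a divided difference of order $l$ of $u\mapsto e^{-uz}$ at points of $[0,1]$, so that $|E_l|\le e|z|^l$ for $\re z\ge-1$. Since $\int|q_d|\,d|\nu|=|\int q_d\,d\nu|$, integration gives
\[
|G(z)|\le e\sum_{l=0}^d|z|^l\Bigl|\int q_l\,d\nu\Bigr|.
\]
Finally, $\int t^i\,d\nu=(-1)^iG^{(i)}(0)$, so $|\int q_l\,d\nu|\le2^l\max_{i\le n}|G^{(i)}(0)|$. This is \eqref{eq:jet} with $N=n$.
\end{proof}

The use of the ideal of Taylor coefficients in (i) is familiar from the theory of Bernstein inequalities for analytic families \cite{FY}. We need Theorem~\ref{thm:div} because we require polynomial growth on a whole half-plane.

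\subsection{The main estimate}

For a $C_0$-semigroup $T$ with generator $A$, write $R(z)=(A+zI)^{-1}$. We have
\begin{equation}\label{eq:res}
R(z)=-\int_0^\infty e^{zt}T(t)\,dt
\end{equation}
whenever the integral converges absolutely. In the quasinilpotent case this holds for every $z$, so $R$ is entire and bounded on $\{\re z\le0\}$. We also have, for all $z$,
\begin{equation}\label{eq:dd}
T(t)-e^{-zt}I=(A+zI)\int_0^te^{z(v-t)}T(v)\,dv.
\end{equation}
Integrating \eqref{eq:dd} against $\nu\in M_c(0,\infty)$ shows that $G=\LL\nu$ maps the spectrum $\sigma(-A)$ into $\sigma(G(-A))$.

\begin{lem}\label{lem:key}
Let $T$ be a $C_0$-semigroup with $\|T(t)\|\le e^{t/4}$. Let $G=\LL\nu$, where $\nu\in\MM(N,K)$, and let $\alpha$ and $\Gamma$ be as in Lemma~\ref{lem:curve}. Suppose that $\|G(-A)\|\le1$ and that $\sigma(-A)$ does not meet $\Gamma\cup\inside\Gamma$. Then
\[
\|x\|\le C\,\|A(2I-A)^{N+2}x\|\qquad(x\in D(A^{N+3})),
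\]
where $C$ depends only on $N$ and $K$.
\end{lem}

\begin{proof}
Let $J=(2I-A)^{-1}$, so that $\|J\|\le1$. For $\re z\ge-1/2$, put
\[
h_z(\zeta)=\frac{G(\zeta)-G(z)}{(z-\zeta)(\zeta+2)^{N+2}}.
\]
By \eqref{eq:class}, together with Cauchy's estimate for $G'$ when $|z-\zeta|\le1$,
\[
|h_z(\zeta)|\le C_1|z+2|^N|\zeta+2|^{-2}\qquad(\re\zeta\ge-1/2),
\]
where $C_1=2^{N+1}K$. Laplace inversion along the line $\re\zeta=-1/2$ shows that $h_z$ is the transform of a function $g_z$ on $[0,\infty)$ with $|g_z(t)|\le\frac13C_1|z+2|^Ne^{-t/2}$. Hence $h_z(-A)=\int_0^\infty g_z(t)T(t)\,dt$ has norm at most $\frac43C_1|z+2|^N$.

The functional calculus is multiplicative on measures that integrate $e^{t/4}$, and $(A+zI)J=(z+2)J-I$ corresponds to the function $(z-\zeta)/(\zeta+2)$. Therefore
\[
(A+zI)J\,h_z(-A)=(G(-A)-G(z)I)J^{N+3}.
\]
Since $J$ is injective, it follows that for $z\in\Gamma$
\[
(G(-A)-G(z)I)R(z)J^{N+2}=h_z(-A).
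\]

Consider the function
\[
\Psi(z)=(1-G(z))(z+2)^{-N}R(z)J^{N+2},
\]
which is holomorphic near $\Gamma\cup\inside\Gamma$ and vanishes at $\alpha$. There are two kinds of point on $\Gamma\setminus\{\alpha\}$.

1) If $G(z)\in(1,\infty)$, then $\|(G(-A)-G(z)I)^{-1}\|\le(G(z)-1)^{-1}$. Thus $\|\Psi(z)\|\le\frac43C_1$.

2) If $\re z=-1/2$, then $\|R(z)\|\le4$ by \eqref{eq:res}. Thus $\|\Psi(z)\|\le4(K+1)$.

By the maximum principle, $\Psi(0)=2^{-N}A^{-1}J^{N+2}$ is bounded in terms of $N$ and $K$. Applying this operator to $A(2I-A)^{N+2}x$ gives the result.
\end{proof}

\begin{thm}\label{thm:main}
Let $(T(t))_{t>0}$ be a nontrivial strongly continuous quasinilpotent semigroup on a Banach space, with generator $A$.

(i) Let $\mu\in M_c([0,\infty)^k\setminus\{0\})$ be real, with $\int d\mu=0$, and let $F=\LL\mu$. Then there is an $\eta>0$ such that
\[
\|F(-\lambda_1A,\dots,-\lambda_kA)\|>\max_{x\ge0}|F(\lambda_1x,\dots,\lambda_kx)|
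\]
for all $\lambda\in(0,\eta]^k$, except those for which both sides are zero.

(ii) For each $n$ there is an $\eta_n>0$ such that
\[
\Bigl\|\int T(t)\,d\nu(t)\Bigr\|>\max_{x\ge0}|\LL\nu(x)|
\]
for every nonzero real $\nu\in M_c((0,\eta_n])$ with $\int d\nu=0$ and at most $n$ changes of sign.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:feller} we may suppose that $T$ is a $C_0$-semigroup of contractions. Fix $N,K$ and a nonzero vector $x\in D(A^{N+3})$. With $C$ as in Lemma~\ref{lem:key}, choose $\eta>0$ such that
\[
C\,\|sA(2I-sA)^{N+2}x\|<\|x\|\qquad(0<s\le\eta).
\]
We claim that
\begin{equation}\label{eq:unif}
\|G(-sA)\|>\max_{u\ge0}|G(u)|\qquad(G=\LL\nu,\ \nu\in\MM(N,K),\ 0<s\le\eta).
\end{equation}
Multiplying $\nu$ by a real constant, we may suppose that $G$ is as in Lemma~\ref{lem:curve}. The spectrum of $sA$ is empty. So if $\|G(-sA)\|\le1$, then Lemma~\ref{lem:key} applies to $(T(st))_{t\ge0}$ and contradicts the choice of $\eta$. This proves \eqref{eq:unif}.

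For (i), we may dilate $\mu$ so that Proposition~\ref{prop:class}(i) applies. Given $\lambda$, let $s=\max_j\lambda_j$, $\nu=\mu_{\lambda/s}$ and $G=\LL\nu$. Then $G(-sA)=F(-\lambda_1A,\dots,-\lambda_kA)$ and $G(sz)=F(\lambda z)$. If $\nu=0$, both sides of the inequality vanish; otherwise we apply \eqref{eq:unif}. Part (ii) follows in the same way from Proposition~\ref{prop:class}(ii), on dilating $(0,\eta_n]$ to $(0,1]$.
\end{proof}

Part (i) reduces to \eqref{eq:CEP} for $k=1$, and to \eqref{eq:E} for $\mu=\delta_{(1,0)}-\delta_{(0,1)}$. For complex $\mu$ it may be applied to $\mu*\overline\mu$, as in \cite{CEP}. The following case of part (ii) extends \eqref{eq:E} from two terms to any number of terms, with arbitrary coefficients.

\begin{cor}
Let $T$ be as in Theorem~\ref{thm:main} and let $n\ge2$. There is an $\eta>0$ such that
\[
\Bigl\|\sum_{j=1}^nc_jT(t_j)\Bigr\|>\max_{x\ge0}\Bigl|\sum_{j=1}^nc_je^{-t_jx}\Bigr|
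\]
whenever $0<t_1<\dots<t_n\le\eta$ and the $c_j$ are real, not all zero, with sum zero.
\end{cor}

\begin{rem}\label{rem:sharp}
The estimates are sharp even on Hilbert space. The Volterra operator $V$ on $L^2(0,1)$ is accretive and quasinilpotent, so $W=(I-V)(I+V)^{-1}$ is a contraction with spectrum $\{1\}$. The functions $g_t(u)=((1-u)/2)^t$ lie in the disc algebra, and $T(t)=g_t(W)$ is a nontrivial quasinilpotent semigroup, real-analytic in $t>0$. The function $-\log((1-u)/2)$ maps the unit disc into the half-strip $\{\re\zeta\ge0,\ |\im\zeta|\le\pi/2\}$. Von Neumann's inequality therefore gives
\begin{equation}\label{eq:sharp}
\|F(-\lambda_1A,\dots,-\lambda_kA)\|\le\max_{x\ge0}|F(\lambda x)|+\frac\pi2\int\lambda\cdot t\,d|\mu|(t).
\end{equation}

The same semigroup shows that $\eta_n$ in (ii) must depend on $n$. If one $\eta$ served for all $n$, then the Hahn--Banach theorem would give a bounded real-linear functional $\ell$ with $\ell(T(t)-T(\eta))=e^{-t}-e^{-\eta}$ for $0<t\le\eta$. By analyticity this would hold for all $t>0$. Letting $t\to\infty$, we would obtain $\ell(T(t))=e^{-t}$ for all $t>0$, contradicting quasinilpotence.
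\end{rem}

\section{The non-quasinilpotent case}\label{sec:3}

Let $(T(t))_{t>0}$ be any nontrivial strongly continuous semigroup on $X$, and let $X_0$ be the closure of $\bigcup_{t>0}T(t)X$. For eventually norm-continuous semigroups and a fixed measure in one variable, exhaustive sequences of idempotents are constructed in \cite[Thm.~3.3]{CEP}; for $T(t)-T(s)$, see \cite{E05}. Lemma~\ref{lem:key} yields projections without any assumption of norm continuity.

\begin{thm}\label{thm:proj}
Suppose that one of the following holds.

(a) With $F$ as in Theorem~\ref{thm:main}(i), the inequality
\begin{equation}\label{eq:rev}
\|F(-\lambda_1A,\dots,-\lambda_kA)\|<\max_{x\ge0}|F(\lambda x)|
\end{equation}
holds for a sequence of points $\lambda\in(0,\infty)^k$ tending to $0$.

(b) The inequality $\|\int T\,d\nu\|<\max_{x\ge0}|\LL\nu(x)|$ holds for a sequence of real measures $\nu\in M_c(0,\infty)$ of total mass zero, with a bounded number of changes of sign, whose supports shrink to $0$.

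Then there are bounded projections $P_n$ on $X$, commuting with the semigroup, such that $P_nP_m=P_mP_n=P_n$ for $n\le m$, the semigroup has a bounded generator on each $P_nX$, and $\bigcup_nP_nX$ is a dense subspace of $X_0$.

If \eqref{eq:rev} holds on a whole segment $\{s\lambda^0:0<s\le s_0\}$, then the semigroup has a bounded generator on $X_0$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:class}, there are $N,K$, numbers $s_n\to0$, and Laplace transforms $G_n$ of measures in $\MM(N,K)$, normalized as in Lemma~\ref{lem:curve}, such that $\|G_n(-s_nA)\|<1$. Let $\Gamma_n$ be the corresponding curves. We work first on the space $Y$ of Lemma~\ref{lem:feller}, and suppose that $s_n\omega\le1/4$.

The spectrum of $-s_nA$ lies in $\{\re z\ge-1/4\}$, and $|G_n|<1$ on it. It therefore misses $\Gamma_n$. Let $P_n$ be the Riesz projection for the part of this spectrum inside $\Gamma_n$; then $A$ is bounded on $P_nY$.

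The semigroup induced on $Y/P_nY$ is similar to the restriction of $T$ to $\ker P_n$, and passing to the quotient does not increase norms. So, after rescaling by $s_n$, it satisfies the hypotheses of Lemma~\ref{lem:key}. Hence
\[
\mathop{\rm dist}\nolimits_Y(x,P_nY)\le C\,\|s_nA(2I-s_nA)^{N+2}x\|_Y\to0
\]
for every $x$ in the dense subspace $D(A^{N+3})$ of $Y$.

By \eqref{eq:class} and the condition $G_n(0)=0$, there is an $r\in(0,1/2)$ such that $|G_n|<1$ on $D(0,r)$ for all $n$. Thus the bounded set $s_n^{-1}\inside\Gamma_n$ contains $D(0,r/s_n)$. After passing to a subsequence these sets increase. Then $P_nP_m=P_mP_n=P_n$ for $n\le m$, and $\bigcup_nP_nY$ is dense in $Y$.

The operator $T(1)$ is invertible on $P_nY$ and maps $X$ boundedly into $Y$. So the formula $(T(1)|_{P_nY})^{-1}P_nT(1)$ extends $P_n$ to a bounded projection of $X$ onto $P_nY$. These extensions commute with $T$ and satisfy the same relations. The two norms are equivalent on $P_nY$, by the open mapping theorem, and $Y$ is dense in $X_0$. This proves the first assertion.

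For the last assertion we may use a single function $G$ and a single curve $\Gamma$. There is an $s_1>0$ such that $s\sigma(-A)$ misses $\Gamma$ for $0<s\le s_1$. Since $0\in\inside\Gamma$, it follows that $s\sigma(-A)\subset\inside\Gamma$ for all such $s$. The projections $P_n$ therefore coincide for large $n$, and their common range, being closed and dense in $X_0$, is $X_0$.
\end{proof}

\begin{rem}\label{rem:sharp2}
The inequality \eqref{eq:rev} has to be strict, as the example used in \cite{BCEP,CEP} shows. For multiplication by $x^t$ on $C_0(0,1]$, the two sides of \eqref{eq:rev} are equal for every $\lambda$. The generator is unbounded, and no nontrivial projection commutes with the semigroup.
\end{rem}

\section{Commuting semigroups}\label{sec:4}

We now allow the semigroups in \eqref{eq:def} to be different, and take $\mu\in M_c((0,\infty)^k)$. Then $F=\LL\mu$ and its first derivatives are bounded on $\overline{\CC_+}^{\,k}$, and $F$ tends to zero at infinity in $[0,\infty)^k$. We write
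\[
m(F)=\max_{x\in[0,\infty)^k}|F(x)|.
\]
Our aim is to replace the right-hand side of \eqref{eq:CEP} by $m(F)$. Below, $r=(r_2,\dots,r_k)$ and $\theta=(\theta_2,\dots,\theta_k)$; these variables are simply absent if $k=1$.

\subsection{A subharmonic function}

We use two known results. The first is Kiselman's minimum principle \cite{kiselman}. Let $D\subset\CC$ be a domain and $B\subset\RR^m$ an open convex set. If $u(z,w)\ge0$ is plurisubharmonic on $D\times(\RR^m+iB)$ and independent of $\re w$, then $\inf_wu(z,w)$ is subharmonic on $D$.

The second comes from subanalytic geometry \cite{BM,DM}. Continuous subanalytic functions on compact boxes remain so when one maximizes or minimizes over some of the variables. Moreover, suppose that such a function $\psi$ is defined near $\alpha\in\CC$, that $\psi(\alpha)=0$, and that $\alpha$ is a limit of points where $\psi>0$. Then the curve selection lemma and \L ojasiewicz's inequality give a nonconstant arc starting at $\alpha$ on which $\psi(z)\ge c|z-\alpha|^q$, for some $c>0$ and some integer $q\ge1$.

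\begin{lem}\label{lem:kis}
Let $\mu\in M_c((0,\infty)^k)$ be real, with $m(F)=1$. Suppose that the set
\[
E=\{x\in[0,\infty)^k:x_1>0,\ |F(x)|=1\}
\]
is nonempty and contained in $(0,\infty)^k$. Then there are $\alpha,c>0$, integers $q,l\ge1$, and a path $\gamma$ in $\overline{\CC_+}$ from $\alpha$ to the imaginary axis, with $\im z>0$ on $\gamma\setminus\{\alpha\}$, having the following property. For each $z\in\gamma\cup\overline\gamma$ and each $\theta\in\Theta:=[-\pi/2,\pi/2]^{k-1}$, there is an $r\in[1/l,l]^{k-1}$ such that
\[
|F(z,re^{i\theta})|\ge1+c|z-\alpha|^q.
\]
\end{lem}

\begin{proof}
For $z\in\overline{\CC_+}$ and $\theta\in\Theta$, put
\[
M(z,\theta)=\sup_{r\in(0,\infty)^{k-1}}|F(z,re^{i\theta})|,\qquad\Phi(z)=\inf_{\theta\in\Theta}M(z,\theta).
\]
The function $\Phi$ is bounded and Lipschitz, and $\Phi\le1$ on $[0,\infty)$. The three lines theorem, applied to $\zeta\mapsto F(z,re^{\zeta\theta})$, gives
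\[
M(z,\tau\theta)\le M(z,\theta)^\tau M(z,0)^{1-\tau}\qquad(0<\tau<1).
\]
So the infimum may be taken over the interior of $\Theta$.

The holomorphic functions $(z,w)\mapsto F(z,re^w)$ are uniformly bounded on $\CC_+\times\{|\im w_j|<\pi/2\}$, hence equicontinuous. Their moduli therefore have a continuous plurisubharmonic supremum, namely $M(z,\im w)$. By Kiselman's principle, $\Phi$ is subharmonic on $\CC_+$.

Choose $(\alpha,\beta)\in E$ with $\alpha$ as large as possible. We claim that
\begin{equation}\label{eq:strict}
M(\alpha,\theta)>1\qquad(\theta\in\Theta,\ \theta\ne0).
\end{equation}
Suppose not. Since $\mu$ is real, we then have $M(\alpha,-\theta)=M(\alpha,\theta)\le1$. The bounded function $g(\zeta)=F(\alpha,\beta e^{\zeta\theta})$ thus has modulus at most $1$ on the strip $|\im\zeta|\le1$. As $|g(0)|=1$, it is constant. But it tends to zero as $\zeta$ tends to one end of the real axis. This contradiction proves \eqref{eq:strict}.

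Hence $\Phi(\alpha)=1$, while $\Phi(x)\le M(x,0)<1$ for $x>\alpha$. By the maximum principle, $\alpha$ is a limit of points where $\Phi>1$.

Now put $L_l=[1/l,l]^{k-1}$ and
\[
\Phi_l(z)=\min_{\theta\in\Theta}\max_{r\in L_l}|F(z,re^{i\theta})|.
\]
These functions are continuous and subanalytic, and $\Phi_l(\overline z)=\Phi_l(z)$. They increase to $\Phi$, by compactness of $\Theta$. We next show that, for some $l$ and all $z$ near $\alpha$,
\begin{equation}\label{eq:local}
\Phi(z)>1\quad\Longrightarrow\quad\Phi_l(z)>1.
\end{equation}
By the hypothesis on $E$, for large $l$ we have $\sup_{r\notin L_l}|F(\alpha,r)|<1$. By equicontinuity there is a $\theta_0>0$ such that $|F(z,re^{i\theta})|<1$ for $r\notin L_l$, $|\theta|<\theta_0$ and $z$ near $\alpha$. For these $\theta$, the inequality $M(z,\theta)>1$ forces $\max_{r\in L_l}|F(z,re^{i\theta})|>1$. For $|\theta|\ge\theta_0$ the latter inequality holds for all $z$ near $\alpha$ once $l$ is large enough, by \eqref{eq:strict} and compactness. This proves \eqref{eq:local}.

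We may therefore apply the result from subanalytic geometry to $\psi=\Phi_l-1$. We obtain an arc in $\CC_+$ from $\alpha$ to a point $a\ne\alpha$, on which $\Phi_l(z)\ge1+c|z-\alpha|^q$. It meets $[0,\infty)$ only at $\alpha$, and by symmetry we may suppose that it lies in the upper half-plane.

Choose $c_1$ with $1<c_1<\Phi(a)$, and let $U$ be the component of $\{z\in\overline{\CC_+}:\Phi(z)>c_1\}$ containing $a$. If $U$ missed the imaginary axis, then $\Phi=c_1$ on $\partial U$, and the Phragm\'en--Lindel\"of principle for bounded subharmonic functions would give $\Phi(a)\le c_1$. So $a$ can be joined to the imaginary axis by a path in $U$, and this path avoids $[0,\infty)$. By compactness, $\Phi_l>1$ on it for large $l$. Joining the two paths, increasing $l$ and decreasing $c$, we obtain $\gamma$.
\end{proof}

\subsection{Elimination of variables}

The next result turns information about all the generators into an estimate for one resolvent. It is a quantitative form of the projection property of the joint spectrum, in the spirit of Waelbroeck's functional calculus \cite{wael}.

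\begin{prop}\label{prop:elim}
Let $T_1,\dots,T_k$ be commuting quasinilpotent $C_0$-semigroups of contractions, and write $R_j(w)=(A_j+wI)^{-1}$. Let $F=\LL\mu$, where $\mu\in M_c((0,\infty)^k)$, and let $\rho>0$. Then there are an injective bounded operator $Q$, a constant $C$ and an integer $N$ with the following property.

Let $0<\varepsilon\le1$ and $w_1\in\overline{\CC_+}$. Suppose that for all $w_2,\dots,w_k\in\overline{\CC_+}$ of modulus at least $\rho$ there is a $\lambda\in(0,1]^k$ with
\[
|F(\lambda w)|\ge\|F(-\lambda A)\|+\varepsilon.
\]
Then $\|QR_1(w_1)\|\le C\varepsilon^{-N}$.
\end{prop}

\begin{proof}
All the operators below lie in the bicommutant of the semigroups, and so commute. All constants are independent of $\varepsilon$ and $w_1$.

Choose $c_0\in(0,1]$ such that, with $h=c_0\varepsilon$, the value of $F$ changes by at most $\varepsilon/2$ when each coordinate of a point of $\overline{\CC_+}^{\,k}$ moves by at most $2h$ within $\overline{\CC_+}$. Tile $\overline{\CC_+}$ by a grid of closed squares of side $h$. Put $\Pi_l=R_1(w_1)\cdots R_l(w_l)$, and let $\Pi_{l,j}$ be the same product with the $j$th factor omitted. We prove the following statement by descending induction on $l$.

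\medskip
\noindent$(H_l)$ \emph{There are an injective operator $Q_l$, depending only on the semigroups, and constants $C_l,N_l$, such that on each product $S=S_2\times\dots\times S_l$ of squares we have
\[
Q_l\Pi_l=\sum_{j=1}^lU_j\Pi_{l,j},
\]
where the $U_j$ are functions of $(w_2,\dots,w_l)$, continuous on $S$, holomorphic in its interior, and bounded in norm by $C_l\varepsilon^{-N_l}$.}
\medskip

Statement $(H_1)$ is the required conclusion.

We first prove $(H_k)$, with $Q_k=I$. If some $S_j$ meets $D(0,\rho)$, take $U_j=R_j(w_j)$, which is bounded on $D(0,\rho+2)$, and let the other functions be zero. Otherwise choose $\lambda$ corresponding to one point of $S$. Throughout $S$ the operator $F(-\lambda A)-F(\lambda w)I$ then has an inverse of norm at most $2/\varepsilon$. Replace the factors $T_j(\lambda_jt_j)$ in \eqref{eq:def} by $e^{-\lambda_jt_jw_j}$ one at a time, using \eqref{eq:dd}. This gives
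\[
(F(-\lambda A)-F(\lambda w)I)\Pi_k=\sum_{j=1}^kD_j(w)\Pi_{k,j},
\]
where $D_j$ is entire and $\|D_j(w)\|\le\int t_j\,d|\mu|$ on $\overline{\CC_+}^{\,k}$. Multiplying by the inverse, we obtain $(H_k)$.

Now assume $(H_l)$, where $l\ge2$, and fix $S_2,\dots,S_{l-1}$. Write $w=w_l$ and $R=R_l(w)$. For each square $\sigma$ we have, for $w\in\sigma$,
\begin{equation}\label{eq:cell}
Q_l\Pi_{l-1}R=\sum_{j<l}U_j^\sigma\Pi_{l-1,j}R+V^\sigma\Pi_{l-1},
\end{equation}
where $V^\sigma=U_l^\sigma$. Regard the closed left half-plane as one further cell, with $U_j^\sigma=0$ and $V^\sigma=Q_lR$. Then \eqref{eq:cell} holds there too, and $V^\sigma$ is bounded there.

On an edge $e$ common to two cells $\sigma$ and $\tau$, multiply the identity for $\tau$ by $V^\sigma$ and the identity for $\sigma$ by $V^\tau$. Subtracting, and cancelling the injective operator $R$, we find
\begin{equation}\label{eq:edge}
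Q_l\Pi_{l-1}(V^\sigma-V^\tau)=\sum_{j<l}(U_j^\tau V^\sigma-U_j^\sigma V^\tau)\Pi_{l-1,j}.
\end{equation}

Let $\phi(w)=(1+w)^{-3}$. Since $\phi$ is area-integrable on $\CC_+$, we have $\sum_e\int_e|\phi|\,|dw|\le C'/h$. By Cauchy's theorem, $\int_{\partial\sigma}\phi V^\sigma\,dw=0$ for every square $\sigma$. Add these equations, counting each edge once and orienting it as part of $\partial\sigma$. We obtain
\[
\sum_e\int_e\phi\,(V^\sigma-V^\tau)\,dw=\int_{-i\infty}^{i\infty}\phi\,Q_lR\,dw=2\pi i\,Q_lR_l(-1)^3.
\]
The last step is the residue theorem in the left half-plane.

Multiply by $Q_l\Pi_{l-1}$ and use \eqref{eq:edge}. The result is $(H_{l-1})$, with $Q_{l-1}=Q_l^2R_l(-1)^3$ and with the functions
\[
\frac1{2\pi i}\sum_e\int_e\phi\,(U_j^\tau V^\sigma-U_j^\sigma V^\tau)\,dw\qquad(j<l).
\]
These series converge uniformly, and their sums are bounded by a constant multiple of $\varepsilon^{-2N_l-1}$.
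\end{proof}

\subsection{The estimates for commuting semigroups}

\begin{thm}\label{thm:comm}
Let $T_1,\dots,T_k$ be commuting strongly continuous quasinilpotent semigroups such that $T_1(t_1)\cdots T_k(t_k)\ne0$ for some $t\in(0,\infty)^k$. Let $F=\LL\mu$, where $\mu\in M_c((0,\infty)^k)$ is real and nonzero, and suppose that $m(F)$ is attained at a point with $x_1>0$. Then for each $\delta>0$ there is an $\eta>0$ such that, for every $\lambda_1\in(0,\eta]$, there are $\lambda_2,\dots,\lambda_k\in(0,\delta]$ with
\[
\|F(-\lambda_1A_1,\dots,-\lambda_kA_k)\|>m(F).
\]
\end{thm}

If $\int d\mu=0$, the condition on $m(F)$ always holds after renumbering the variables.

\begin{proof}
We may suppose that $m(F)=1$, that $\delta\le1$ and, by Lemma~\ref{lem:feller}, that the $T_j$ are $C_0$-semigroups of contractions.

Choose a point of the set $E$ of Lemma~\ref{lem:kis} with as few nonzero coordinates as possible, say the first $d$. The function $F^\flat=F(\,\cdot\,,0,\dots,0)$ of $d$ variables is the Laplace transform of a marginal of $\mu$, and it satisfies the hypotheses of Lemma~\ref{lem:kis}. As $\lambda_{d+1},\dots,\lambda_k\to0$, the operator $F(-\lambda A)$ tends strongly to $F^\flat(-\lambda_1A_1,\dots,-\lambda_dA_d)$. The norm is lower semicontinuous in the strong topology, so it is enough to treat $F^\flat$. Thus we may assume that Lemma~\ref{lem:kis} applies to $F$. We take $c$ so small that $c|z-\alpha|^q\le1$ on $\gamma$.

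Suppose that the theorem is false. Then there are arbitrarily small $s\in(0,1]$ such that $\|F(-\lambda A)\|\le1$ whenever $\lambda_1=s$ and $\lambda_2,\dots,\lambda_k\in(0,\delta]$. Fix such an $s$, and let $Q,C,N$ be given by Proposition~\ref{prop:elim} with $\rho=l/\delta$.

Let $iy$ be the endpoint of $\gamma$, and let $\Gamma$ be the closed curve formed by $\gamma$, the segments $[iy,-1]$ and $[-1,-iy]$, and $\overline\gamma$. It winds once around $0$. We estimate $QR_1(z/s)$ on two parts of $\Gamma$.

1) Let $z\in(\gamma\cup\overline\gamma)\setminus\{\alpha\}$, and put $w_1=z/s$. Given $w_j=|w_j|e^{i\theta_j}\in\overline{\CC_+}$ with $|w_j|\ge\rho$ for $j\ge2$, choose $r$ as in Lemma~\ref{lem:kis}. Set $\lambda_1=s$ and $\lambda_j=r_j/|w_j|\le\delta$. Then $\lambda w=(z,re^{i\theta})$, so Proposition~\ref{prop:elim} applies with $\varepsilon=c|z-\alpha|^q$. Therefore
\[
\|(z-\alpha)^{qN}QR_1(z/s)\|\le Cc^{-N}.
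\]

2) On the two segments, \eqref{eq:res} gives $\|R_1(z/s)\|\le\int_0^\infty\|T_1(t)\|\,dt$.

So the entire function $(z-\alpha)^{qN}QR_1(z/s)$ is bounded on $\Gamma$ independently of $s$. By the maximum principle, $QR_1(z/s)$ is bounded independently of $s$ on a fixed disc $|z|\le r_0$. Letting $s\to0$, we see that $QR_1$ is bounded on $\CC$. It tends to zero along the negative real axis, so it vanishes identically by Liouville's theorem. This is impossible, since $Q$ and $R_1(w)$ are injective.
\end{proof}

\begin{rem}\label{rem:sharp3}
By \eqref{eq:sharp}, the constant $m(F)$ cannot be increased for any $F$. Nor can two of the parameters be prescribed in general. If $T_1=T_2$ and $F(z)=e^{-z_1-2z_2}-e^{-2z_1-z_2}$, then $m(F)=1/4$, but $F(-\lambda A)=0$ whenever $\lambda_1=\lambda_2$.
\end{rem}

We end with a zero--one law that needs neither quasinilpotence nor a real measure. Let $f=\chi_{[1,2]}-\chi_{[2,3]}$ and $g=\LL f$.

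\begin{thm}\label{thm:zero}
Let $T_1,\dots,T_k$ be commuting $C_0$-semigroups. Then either
\begin{equation}\label{eq:alt}
\lim_{\lambda\to0}\|g(-\lambda_1A_1)\cdots g(-\lambda_kA_k)\|=0,
\end{equation}
or there is a $\theta\in[-\pi/2,\pi/2]^k$ such that, for every $\mu\in M_c((0,\infty)^k)$ and $F=\LL\mu$,
\[
\limsup_{\lambda\to0}\|F(-\lambda A)\|\ge\sup_{r\in(0,\infty)^k}|F(re^{i\theta})|.
\]
For real $\mu$ the right-hand side is at least $m(F)$.
\end{thm}

For $k=1$, condition \eqref{eq:alt} says that the generator is bounded, by Theorem~\ref{thm:proj}. For quasinilpotent semigroups on a nonzero space it is excluded by Theorem~\ref{thm:comm}.

\begin{proof}
The formula $p(\mu)=\limsup_{\lambda\to0}\|F(-\lambda A)\|$ defines a submultiplicative seminorm on $M_c([0,\infty)^k)$, bounded by a multiple of the total variation. It extends by continuity to all finite measures on $[0,\infty)^k$. It is invariant under the dilations $\mu\mapsto\mu^r$, where $\mu^r$ is the image of $\mu$ under $t\mapsto rt$ and $r\in(0,\infty)^k$. Let $\psi(t)=f(t_1)\cdots f(t_k)$, regarded as a measure, so that \eqref{eq:alt} says that $p(\psi)=0$.

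Suppose first that $\lim_np(\psi^{*n})^{1/n}>0$. By Gelfand theory there is a character $\chi$ of the measure algebra with $|\chi|\le p$ and $\chi(\psi)\ne0$. Since $\chi$ does not vanish on the ideal $L^1([0,\infty)^k)$, it has the form $\chi(\mu)=\LL\mu(z)$ for some $z\in\overline{\CC_+}^{\,k}$. All the $z_j$ are nonzero, because $g(0)=0$. Hence $|F(rz)|=|\chi(\mu^r)|\le p(\mu)$ for all $r$, which is the second alternative with $\theta_j=\arg z_j$. For real $\mu$, the suprema corresponding to $\theta$ and $-\theta$ are equal. The maximum principle for $\zeta\mapsto F(xe^{\zeta\theta})$ on the strip $|\im\zeta|\le1$ then shows that they are at least $|F(x)|$ for every $x\in(0,\infty)^k$.

Suppose instead that $p(\psi^{*n})^{1/n}\to0$. We use a reproducing formula of Calder\'on's type. Since $f$ has compact support, bounded variation and mean zero, $\|f*f^u\|_1\le C\min(u,1/u)$ for its dilates $f^u$, $u>0$. Put $c_n=\int_0^\infty g(u)^{2n}\,du/u$, so that $c_n\ge c^n$ for some $c>0$. Comparing Laplace transforms on $(0,\infty)^k$ gives the identity
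\[
c_n^k\,\psi=\int_{(0,\infty)^k}\psi*(\psi^r)^{*2n}\,\frac{dr_1\cdots dr_k}{r_1\cdots r_k},
\]
where the integral converges in $L^1$. The integrand has seminorm at most $p(\psi*\psi^r)\,p(\psi^{*(2n-1)})$. Hence $p(\psi)\le C'c^{-kn}p(\psi^{*(2n-1)})\to0$, and \eqref{eq:alt} holds.
\end{proof}

\end{document}
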